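\documentclass[11pt,tbtags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\overline{u}}
\newcommand{\lu}{\underline{u}}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\title[Conservation laws with transverse viscosity]{Partial regularity for conservation laws with transverse viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
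We study bounded entropy solutions of $u_t+f(u)_y=\Delta_x u$, where the flux is smooth and uniformly convex and no viscosity acts in the direction of convection. We prove that, for every $(t,x)$ and almost every $y$, the solution is $C^\infty$ near $(t,x,y)$ unless $u(t,\cdot,y)$ is constant. No regularity or monotonicity of the initial datum is required. In particular, an integrable solution is smooth near almost every point at which it does not vanish. The proof combines a pointwise smoothness criterion with a strong unique continuation theorem on almost every characteristic hyperplane. For Lipschitz solutions the exceptional set is located in terms of the initial datum.
\end{abstract}

\maketitle

\section{Introduction}

Scalar conservation laws with transverse viscosity,
\begin{equation}\label{eq}
u_t+f(u)_y=\Delta u,\qquad t>0,\ x\in\R^d,\ y\in\R,
\end{equation}
are among the simplest equations of mixed parabolic and hyperbolic type. Here and below $\Delta$, $\nabla$ and $\dv$ act on $x$ only. Equations of this form govern the large time behaviour of convection-diffusion equations \cite{EVZ93}. With $f(u)=u^2/2$ they also arise in the theory of stochastic differential utility \cite{AP} and as a model for Prandtl's boundary layer equations \cite{CGM}. Escobedo, V\'azquez and Zuazua \cite{EVZ94} proved existence and uniqueness of global entropy solutions; see \cite{CP} for a more general theory.

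We are interested in whether the viscosity in $x$ makes these solutions smooth in $y$. The operator $\partial_t+f'(u)\partial_y-\Delta$ formally satisfies H\"ormander's condition \cite{H} wherever $\nabla f'(u)\neq0$, which suggests that it does. However, this condition involves the unknown, and an entropy solution need not even be continuous. There are also real obstructions. A solution that does not depend on $x$ solves the inviscid law and may have a dense set of shocks. Moreover, Collot, Ghoul and Masmoudi \cite{CGM} constructed smooth localised solutions whose gradient blows up in finite time. Their list of open problems raises the possibility of a hypoelliptic effect and asks about the set of discontinuities of the solution after blow-up.

The existing regularity results are of two kinds. The first kind concerns solutions that are already Lipschitz or classical. For $d=1$ and a quadratic flux, Citti, Pascucci and Polidoro showed that the viscosity solutions constructed for short times in \cite{AP} are classical \cite{CPP2}, and that solutions are $C^\infty$ in open sets where $u_x\neq0$ \cite{CPP1}. These results are local and allow a source term, which we do not consider; see also \cite{Pa,PP}. Monotonicity in the diffusive variable is likewise the basis of the regularity theory for Prandtl's equations in \cite{XZZ,JLY}. The second kind of result applies to all entropy solutions but gives much less. It consists of Oleinik's one-sided bound on $u_y$ \cite{O} and of fractional Sobolev estimates obtained by velocity averaging \cite{LPT,TT}. These estimates do not yield continuity on any open set.

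In this paper we show that, up to a null set, independence of $x$ is the only obstruction to smoothness. Let $f''>0$ and let $u$ be a bounded entropy solution. Then for every $(t,x)$ and almost every $y$,
\begin{center}
\emph{either $u$ is $C^\infty$ in a space-time neighbourhood of $(t,x,y)$,\\ or $u(t,\cdot,y)$ is constant on the whole of $\R^d$.}
\end{center}
It follows that an integrable solution vanishes almost everywhere on its singular set. If the initial datum is also positive, the singular set is a closed null set. For Lipschitz solutions we need no assumption on $\nabla u$: they are $C^\infty$ outside the characteristic hyperplanes that issue from those $y$ for which $u_0(\cdot,y)$ is constant. An example shows that these exceptional sets cannot be removed. We know of no earlier partial regularity theorem for \eqref{eq}. Our results concern the location and the measure of the singular set; we do not describe its dynamics, about which \cite{CGM} also asks.

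There are two main difficulties. The first is that the transport term is not a small perturbation of a fixed hypoelliptic operator, since the natural length scale in $y$ depends on the local oscillation of $u$. We compare $u$ with caloric polynomials in $(t,x)$, which are exact solutions of \eqref{eq}, on boxes whose shape adapts to the polynomial. This shows that $u$ is smooth near any point at which it has finite vanishing order and satisfies a Lipschitz condition in $y$, the latter at that single point. The compactness scheme follows Caffarelli \cite{Ca} and Savin \cite{Sa}. The subsequent bootstrap uses Bony's paralinearisation \cite{B81} and a blow-up argument in the manner of \cite{Si}.

The second difficulty is to deal with points of infinite vanishing order. On a hyperplane $y=y_0+f'(c)(t-t_0)$ the function $q=u-c$ formally satisfies
\begin{equation}\label{plane}
q_t-\Delta q=-\big(f'(c+q)-f'(c)\big)u_y .
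\end{equation}
This is a heat equation with a potential of size $|u_y|$. Strong unique continuation is known for bounded potentials \cite{Po} and for potentials in scale invariant Lebesgue classes \cite{KT}. In our case $u_y$ is only a measure, and unique continuation can fail even for integrable potentials \cite{KN}. We use the Gaussian weight of Poon \cite{Po} and a variant of the frequency method of Agmon and Nirenberg \cite{AN} in which the potential enters linearly. We then average over the hyperplanes. Oleinik's bound shows that continuation over a distance $\rho$ fails only for a set of hyperplanes of measure $O(\rho^2)$. Since this is $o(\rho)$, many short steps prove that it fails only for a null set.

Section \ref{sec:set} introduces the class of solutions and their rescalings, and Section \ref{sec:main} states the main results. Sections \ref{sec:approx} and \ref{sec:smooth} prove the smoothness criterion. Unique continuation is proved in Section \ref{sec:uc}. Section \ref{sec:appl} treats Lipschitz solutions and integrable solutions, and Section \ref{sec:concl} lists some questions that remain. Two auxiliary lemmas are proved in the Appendix.

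\section{Solutions and their rescalings}\label{sec:set}

We fix $d\ge1$ and work under the following assumption.

\begin{ass}\label{ass}
The flux $f$ belongs to $C^\infty(\R)$, $f'''$ is bounded, and $0<\theta\le f''\le\Theta$.
\end{ass}

Our solutions are bounded and $f$ may be modified outside their range. Hence this only amounts to $f''>0$ on a compact interval containing the range.

By a \emph{solution} we mean a function $u\in L^\infty((0,\infty)\times\R^d\times\R)$ that satisfies \eqref{eq} and Oleinik's inequality
\begin{equation}\label{ole}
u_y\le \frac1{\theta t}
\end{equation}
in the sense of distributions. The entropy solutions of \cite{EVZ94} are limits of solutions of \eqref{eq} with $\nu u_{yy}$ added to the right-hand side, as $\nu\downarrow 0$. Every such limit with bounded initial datum is a solution in our sense. Indeed, for $\nu>0$ the derivative $w=u_y$ satisfies
\begin{equation}\label{ric}
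w_t+f'(u)w_y+f''(u)w^2=\Delta w+\nu w_{yy},
\end{equation}
and \eqref{ole} follows from the maximum principle.

A solution has values at every point, in the following sense. For $\varphi\in C_c^\infty(\R)$ the function $\int u\varphi\,dy$ solves a heat equation with bounded right-hand side, so it is continuous. Hence $u(t,x,\cdot)\in L^\infty(\R)$ is defined for every $(t,x)$, depends weakly-$*$ continuously on $(t,x)$, and satisfies \eqref{ole}. Its one-sided limits are
\[
\lu(t,x,y):=u(t,x,y+)\le u(t,x,y-)=:\uu(t,x,y).
\]
The function $\uu$ is upper semicontinuous in $(t,x,y)$, because
\[
\uu(t,x,y)=\inf_{\eta>0}\Big(\frac1\eta\int_{y-\eta}^yu(t,x,y')\,dy'+\frac{\eta}{2\theta t}\Big).
\]
In the same way $\lu$ is lower semicontinuous. \emph{Pointwise statements and suprema involving $u$ refer to both $\lu$ and $\uu$.} We use the same convention for other functions that satisfy a one-sided Lipschitz bound in $y$.

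Let $B_r$ be the open ball of $\R^d$ of radius $r$ about the origin, and let $\CC_r=[-r^2,0]\times\overline B_r$. Given $p=(t_0,x_0,y_0)$, $c\in\R$, a small $r>0$ and $\omega\ge0$, we set
\begin{align*}
\Phi(t,x,y)&=\big(t_0+r^2t,\ x_0+rx,\ y_0+r^2(f'(c)t+\omega y)\big),\\
\CB(p;c,r,\omega)&=\Phi\big(\CC_1\times[-1,1]\big).
\end{align*}
This box moves with speed $f'(c)$ and has half-width $\omega r^2$ in $y$. For $\omega>0$, the \emph{rescaling} $v=(u\circ\Phi-c)/\omega$ satisfies
\begin{equation}\label{resc}
v_t+g(v)_y=\Delta v,\qquad g(0)=g'(0)=0,\qquad g''(v)=f''(c+\omega v).
\end{equation}
Moreover $v_y\le\kappa r^2$ wherever $u_y\le\kappa$.

We say that $p$ is \emph{flat, with value $c$}, if
\begin{equation}\label{flat}
\sup_{\CB(p;c,r,0)}|u-c|=O(r^n)\quad\text{as $r\downarrow0$, for every $n$.}
\end{equation}
A point that is not flat with any value is \emph{of finite type}. A point is \emph{regular} if $u$ is $C^\infty$ in a neighbourhood of it. The \emph{singular set} $\Sigma$ is the closed set of points that are not regular.

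\begin{rem}\label{rem:flat}
A regular point $p$ is flat if and only if $\partial_x^\alpha u(p)=0$ for all $\alpha\neq0$. Indeed, with $c=u(p)$, equation \eqref{plane} reads $q_t=\Delta q+Vq$ with $V$ smooth. If all the $x$-derivatives of $q$ vanish at a point, then so do all its derivatives, by induction on the order in $t$.
\end{rem}

The monomial $t^kx^\alpha$ has \emph{degree} $2k+|\alpha|$. For a polynomial $P=\sum a_{k\alpha}t^kx^\alpha$ we put $\|P\|_r=\sum|a_{k\alpha}|r^{2k+|\alpha|}$. This norm is submultiplicative and dominates $\sup_{\CC_r}|P|$. Let $\CP_N$ be the set of non-zero polynomials of degree at most $N$ with $P_t=\Delta P$ and $P(0,0)=0$. Then
\begin{equation}\label{poly}
\vartheta^N\|P\|_r\le\|P\|_{\vartheta r}\le\vartheta\|P\|_r,\qquad P\in\CP_N,\quad 0<\vartheta\le1.
\end{equation}
A caloric polynomial is determined by any one of its time slices. Hence $P(t,\cdot)$ is non-constant for every $P\in\CP_N$ and every $t$.

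The next two lemmas are used in all our compactness arguments. Their proofs are in the Appendix.

\begin{lem}\label{lem:comp}
Let $D=(-R^2,0]\times B_R$ and let $I$ be a bounded open interval. Let $w_k$ be uniformly bounded functions on $D\times I$ such that $(t,x)\mapsto w_k(t,x,\cdot)$ is weakly-$*$ continuous and $\partial_yw_k\le K$. Suppose that
\[
(\partial_t-\Delta)w_k=\partial_yA_k+\dv G_k+G^0_k
\]
with $A_k,G_k,G_k^0$ uniformly bounded. Then there are a subsequence and a weakly-$*$ continuous $w$ such that $w_k(t,x,\cdot)\to w(t,x,\cdot)$ a.e.\ in $I$ for every $(t,x)\in D$. If $w$ agrees a.e.\ with a continuous function on $D\times I$, then the subsequence converges to that function locally uniformly on $D\times I$.
\end{lem}

\begin{lem}\label{lem:hyp}
Let $P\in\CP_N$, $a>0$ and $D=(-1,0]\times B_1$. Let $w$ be a bounded distributional solution of
\begin{equation}\label{kol}
w_t+aP(t,x)w_y=\Delta w
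\end{equation}
in $D\times(-1,1)$, weakly-$*$ continuous in $(t,x)\in D$. Then:
\begin{itemize}
\item[(i)] $w$ is $C^\infty$ on $D\times(-1,1)$, up to $t=0$;
\item[(ii)] if $w\le w(0,0,0)$, then for some $\sigma>0$ the function $w(-\sigma,0,\cdot)$ equals $w(0,0,0)$ on a non-degenerate interval.
\end{itemize}
\end{lem}

\section{The singular set and its size}\label{sec:main}

For $t>0$ let
\[
E_t=\{y\in\R:\ u(t,\cdot,y)\text{ is a.e.\ equal to a constant on $\R^d$}\}.
\]
Our main result is the following.

\begin{thm}\label{thm:main}
Let $u$ be a solution. For every $t>0$, every $x\in\R^d$ and almost every $y\notin E_t$, the point $(t,x,y)$ is regular and of finite type.
\end{thm}

It follows from a smoothness criterion and a unique continuation theorem.

\begin{thm}\label{thm:crit}
Let $u$ be a solution and let $p=(t_0,x_0,y_0)$ be of finite type. Then $p$ is regular if and only if there is $c\in\R$ such that
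\begin{equation}\label{lip}
|u(t_0,x_0,y)-c|=O(|y-y_0|)\quad\text{as $y\to y_0$.}
\end{equation}
\end{thm}

\begin{thm}\label{thm:uc}
Let $u$ be a solution, $t_0>0$ and $x_0\in\R^d$. Almost every $y$ for which $(t_0,x_0,y)$ is flat belongs to $E_{t_0}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:uc}, the point $(t,x,y)$ is of finite type for a.e.\ $y\notin E_t$. By \eqref{ole}, the function $u(t,x,\cdot)$ is differentiable almost everywhere. Hence Theorem \ref{thm:crit} applies at a.e.\ $y\notin E_t$.
\end{proof}

\begin{rem}
The zeros of finite order of a smooth function form a null set. So Theorem \ref{thm:main} and Remark \ref{rem:flat} give $\nabla u(t,x,y)\neq0$ for a.e.\ $(x,y)$ with $y\notin E_t$. Thus the non-degeneracy assumed in \cite{CPP1} holds automatically at almost every such point.
\end{rem}

In the next three sections $u$ and $t_0$ are fixed. We work in the region $t\ge t_0/2$, where $u_y\le\kappa:=2/(\theta t_0)$, and all boxes are understood to lie in it.

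\section{Approximation by caloric polynomials}\label{sec:approx}

Let $c\in\R$, $P\in\CP_N$, $r>0$ and $\omega=\|P\|_r$. We call $(c,P,r)$ an \emph{$\eps$-approximation of degree $N$} at $p=(t_p,x_p,y_p)$ if $\omega\le\eps$, $\kappa r^2\le\eps$ and
\begin{equation}\label{approx}
|u(t,x,y)-c-P(t-t_p,x-x_p)|\le\eps\omega\quad\text{on }\CB(p;c,r,\omega).
\end{equation}
We refer to $\CB(p;c,r,\omega)$ as the box of the approximation. First we show that good approximations exist.

\begin{lem}\label{lem:blow}
Let $p=(t_0,x_0,y_0)$ be of finite type and satisfy \eqref{lip}. Then there is $N\ge1$ such that $\eps$-approximations of degree $N$ exist at $p$ for every $\eps>0$.
\end{lem}

\begin{proof}
\emph{Step 1.} We choose the scales. For $r\le r_*$, with $r_*$ small and fixed, let
\[
m(r,\omega)=\sup_{\CB(p;c,r,\omega)}|u-c|,\qquad \omega(r)=\sup\{\omega\ge0:\ m(r,\omega)\ge\omega\}.
\]
The function $m$ is bounded and non-decreasing in $\omega$. Therefore $\omega(r)$ is bounded and
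\begin{equation}\label{om}
\omega(r)\ge m(r,0),\qquad m(r,\omega(r))\ge\omega(r),\qquad m(r,\omega)<\omega\ \text{ for }\omega>\omega(r).
\end{equation}
Since $p$ is not flat, there is $N\ge1$ with $\limsup_{r\downarrow0}r^{-N}\omega(r)=\infty$. Choose $r_k\in[1/k,r_*]$ at which $r^{-N}\omega(r)$ is at least half its supremum over that interval, and put $\omega_k=\omega(r_k)$. Then $r_k\to0$, $\omega_k>0$ for large $k$, and $\omega(Rr_k)\le2R^N\omega_k$ for $1\le R\le r_*/r_k$.

Let $v_k$ be the rescaling of $u$ with parameters $(p;c,r_k,\omega_k)$. By \eqref{om}, for $1\le R\le r_*/r_k$ and $A>2R^N$,
\begin{equation}\label{vk}
|v_k|\le A\ \text{ on }\CC_R\times[-AR^2,AR^2],\qquad\text{and}\qquad\sup_{\CC_1\times[-1,1]}|v_k|\ge1.
\end{equation}
By \eqref{lip} we also have $v_k(0,0,y)=O(r_k^2|y|)$. Lemma \ref{lem:comp} and a diagonal argument give a limit $v$ on $(-\infty,0]\times\R^d\times\R$. It is non-increasing in $y$, satisfies the first bound in \eqref{vk}, and has $v(0,0,\cdot)=0$. We may assume that $\omega_k$ converges. Then $v_t+g(v)_y=\Delta v$ for a smooth $g$ with $|g'(v)|\le\Theta|v|$.

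\emph{Step 2.} We show that $v$ does not depend on $y$. Fix $R,L\ge1$ and let $R'=(1+\Theta)^{1/2}R$. Take $A>2(R')^N$ with $AR^2>L+1$. Let $\zeta$ be smooth and non-increasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set
\[
\varphi(t,y)=\zeta\big(|y|-L-\Theta A(t+R^2)\big),\qquad -R^2\le t\le0 .
\]
Then $\varphi_t=\Theta A|\varphi_y|$. By \eqref{vk} with radius $R'$, we have $|v|\le A$ on the support of $\varphi$ when $(t,x)\in\CC_R$. Write $\nu_{t,x}=-\partial_yv(t,x,\cdot)$, which is a non-negative measure. The function
\[
\mu(t,x)=\int v\,\varphi_y\,dy=\int\varphi\,d\nu_{t,x}
\]
is continuous and non-negative on $\CC_R$. In the sense of distributions,
\[
(\partial_t-\Delta)\mu=\int\big(v\varphi_{ty}+g(v)\varphi_{yy}\big)dy\ge\int\big(\varphi_t-\Theta A|\varphi_y|\big)d\nu_{t,x}=0 .
\]
Since $\mu(0,0)=0$, the strong minimum principle gives $\mu=0$ on $\CC_R$. So $v(t,x,\cdot)$ is constant on $(-L,L)$ for $(t,x)\in\CC_R$. As $R$ and $L$ are arbitrary, the claim follows.

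\emph{Step 3.} Now $v=v(t,x)$ is continuous and caloric, with $|v|\le2R^N$ on $\CC_R$ for $R\ge1$. By the interior derivative estimates it is a polynomial of degree at most $N$. By Lemma \ref{lem:comp}, $v_k\to v$ locally uniformly. So $v\neq0$ by \eqref{vk}, and $v\in\CP_N$. Since $v$ is unbounded and $|v_k|\le C/\omega_k$, we have $\omega_k\to0$. Put $P_k(t,x)=\omega_kv(t/r_k^2,x/r_k)$. Then $(c,P_k,r_k)$ is an $\eps$-approximation for all large $k$.
\end{proof}

Next we show that a sufficiently good approximation improves at a smaller scale.

\begin{lem}\label{lem:impr}
For every $N\ge1$ there is $C_N\ge4$ with the following property. Let $(c,P,r)$ be an $\eps$-approximation of degree $N$ at a point $p$, with $\eps\le1/C_N$. Then there are $\vartheta\in[1/C_N,1/4]$ and a $\vartheta^{1/2}\eps$-approximation $(c',P',\vartheta r)$ of degree $N$ at $p$ such that
\begin{equation}\label{nest}
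\|P'-P\|_r\le C_N\eps\|P\|_r,\qquad \CB\big(p;c',\vartheta r,\|P'\|_{\vartheta r}\big)\subset\CB\big(p;c,r,\tfrac12\|P\|_r\big).
\end{equation}
\end{lem}

\begin{proof}
Suppose not. Then for each $k\ge4$ there is an $\eps_k$-approximation, with $\eps_k\le1/k$, for which the conclusion fails with $C_N=k$. Rescale its box to $\CC_1\times[-1,1]$. We obtain a solution $v_k$ of \eqref{resc}, with flux $g_k$, and $P_k\in\CP_N$ with $\|P_k\|_1=1$. The function $w_k=(v_k-P_k)/\eps_k$ satisfies $|w_k|\le1$, $\partial_yw_k\le1$ and
\[
(\partial_t-\Delta)w_k=-\partial_y\Big(\frac{g_k(P_k+\eps_kw_k)-g_k(P_k)}{\eps_k}\Big).
\]
Along a subsequence $P_k\to P\in\CP_N$. The amplitudes $\omega$ tend to zero and $f'''$ is bounded, so we may also assume that $g_k''$ converges locally uniformly to a constant $a\in[\theta,\Theta]$. By Lemmas \ref{lem:comp} and \ref{lem:hyp}(i), a subsequence of $w_k$ converges uniformly on $\CC_{1/2}\times[-\frac12,\frac12]$ to a smooth solution $w$ of \eqref{kol}.

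Let $T$ be the Taylor polynomial of degree $N$ of $w(\cdot,\cdot,0)$ at the origin. Let $W$ be the caloric polynomial with $W(0,\cdot)=T(0,\cdot)$. The polynomial $(\partial_t-\Delta)T$ is the Taylor polynomial of degree $N-2$ of $-aPw_y(\cdot,\cdot,0)$, or zero if $N=1$. Also, $\partial_t-\Delta$ is injective on polynomials that vanish at $t=0$. By scaling we get, for $\vartheta\le1/4$,
\[
\|T-W\|_\vartheta\le C\vartheta^2\|(\partial_t-\Delta)T\|_\vartheta\le C\vartheta^2\|P\|_\vartheta .
\]
Taylor's formula gives $|w-T|\le C(\vartheta^{N+1}+|y|)$ on $\CC_\vartheta\times[-\frac12,\frac12]$, and $\vartheta^N\le\|P\|_\vartheta$ by \eqref{poly}. Hence there is $C_1>0$, independent of $\vartheta$, such that
\begin{equation}\label{tay}
|w-W|\le C_1\vartheta\|P\|_\vartheta\quad\text{on }\ \CC_\vartheta\times\{|y|\le2\vartheta^2\|P\|_\vartheta\}.
\end{equation}
Fix $\vartheta\le1/4$ with $2C_1\vartheta\le\vartheta^{1/2}$.

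In the rescaled variables, take the constant $c_k'=\eps_kW(0,0)$ and the polynomial $P_k'=P_k+\eps_k(W-W(0,0))$. The corresponding box at scale $\vartheta$ is
\[
\big\{(t,x,y):\ (t,x)\in\CC_\vartheta,\ |y-g_k'(c_k')t|\le\vartheta^2\|P'_k\|_\vartheta\big\}.
\]
For large $k$ it lies in the set in \eqref{tay}, and so in $\CC_1\times[-\frac12,\frac12]$. On this box, again for large $k$,
\[
|v_k-c_k'-P_k'|=\eps_k|w_k-W|\le\vartheta^{1/2}\eps_k\|P_k'\|_\vartheta .
\]
The quantities $\kappa r^2$ and $\omega$ are multiplied by $\vartheta^2$ and by $\|P_k'\|_\vartheta\le2\vartheta$ respectively. Both factors are at most $\vartheta^{1/2}$. Finally $\|P_k'-P_k\|_1\le\eps_k\|W\|_1$. So the conclusion holds with $C_N=k$ for large $k$, which is a contradiction.
\end{proof}

Set $\eps_0=1/(2C_N)$. Iterating the lemma gives an approximation adapted to any prescribed length $1/\lambda$ in the $y$ variable.

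\begin{cor}\label{cor:iter}
Suppose that one triple $(c_0,P_0,r_0)$ is an $\eps_0$-approximation of degree $N$ at every point of a set $\CN$. Then there is $C$ such that, for every $p\in\CN$ and $\lambda\ge C$, there is a $Cr^{1/2}$-approximation $(c,P,r)$ of degree $N$ at $p$ with the following properties. Its amplitude $\omega=\|P\|_r$ and its radius satisfy
\begin{equation}\label{scales}
C^{-1}\le\lambda\omega r^2\le1,\qquad r\le C\lambda^{-1/(N+2)} .
\end{equation}
For all $(t,x,y)$ in its box and all $\eta\in\R$,
\begin{equation}\label{mod}
|u(t,x,y+\eta)-u(t,x,y)|\le Cr^{-3/2}\big(|\eta|+\lambda^{-1}\big).
\end{equation}
\end{cor}

\begin{proof}
Lemma \ref{lem:impr} gives $\eps_n$-approximations $(c_n,P_n,r_n)$ at $p$, with $\eps_n=\eps_0(r_n/r_0)^{1/2}\le2^{-n}\eps_0$. Let $\omega_n=\|P_n\|_{r_n}$ and $\ell_n=\omega_nr_n^2$. By \eqref{poly} and \eqref{nest},
\[
\omega_{n+1}\ge(r_{n+1}/r_n)^N(1-2^{-n-1})\,\omega_n .
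\]
Hence $\omega_n\ge r_n^N/C$ and $\ell_{n+1}\ge\ell_n/C$. The inclusion in \eqref{nest} gives $\ell_{n+1}\le\ell_n/2$. For $\lambda>1/\ell_0$ take the first $n$ with $\ell_n\le1/\lambda$. Then \eqref{scales} holds for $(c_n,P_n,r_n)$.

If $|\eta|>\ell_0/2$, then \eqref{mod} holds because $u$ is bounded. Otherwise let $m$ be the largest index less than $n$ with $|\eta|\le\ell_m/2$. Then $\ell_m\le C(|\eta|+\lambda^{-1})$. By \eqref{nest}, both points in \eqref{mod} lie in the $m$-th box. So the left-hand side is at most $2\eps_m\omega_m\le Cr_m^{-3/2}\ell_m\le Cr_n^{-3/2}\ell_m$.
\end{proof}

\section{Regularity at points of finite type}\label{sec:smooth}

We now gain derivatives in $y$ by a fixed fraction at a time. Let $\psi$ be a real Schwartz function that generates a Littlewood--Paley decomposition on $\R$, with Fourier transform supported in $\{1/2\le|\zeta|\le2\}$. All its moments vanish. For dyadic $\lambda\ge1$, let $\Pi_\lambda$ be convolution in $y$ with $\psi_\lambda(\eta)=\lambda\psi(\lambda\eta)$. For non-integer $s>0$, the H\"older norm $\|w\|_{C^s(\R)}$ is equivalent to $\|w\|_\infty+\sup_\lambda\lambda^s\|\Pi_\lambda w\|_\infty$; see \cite[Ch.~2]{BCD}.

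\begin{pro}\label{pro:smooth}
If the set $\CN$ in Corollary \ref{cor:iter} is open, then $u\in C^\infty(\CN)$.
\end{pro}

\begin{proof}
Fix an irrational $\gamma\in(0,\frac1{2N+4})$. We prove by induction on $s\in\{0,\gamma,2\gamma,\dots\}$ that $\chi u(t,x,\cdot)$ is bounded in $C^s(\R)$, uniformly in $(t,x)$, for every $\chi\in C_c^\infty(\CN)$. For $s=0$ this only means that $\chi u$ is bounded.

Suppose that the statement holds for $s$ and fails for $s+\gamma$. Then there are $\chi$ and a sequence $\lambda\to\infty$ along which
\[
z=\Pi_\lambda(\chi u)\quad\text{satisfies}\quad M:=\|z\|_\infty\ge\lambda^{-s-\gamma}.
\]
We omit the index of the sequence. The function $z$ is continuous and vanishes at infinity, so $|z(p)|=M$ at some point $p$. Since $\psi$ decays rapidly, the distance from $p$ to the support of $\chi$ tends to zero. Let $(c,P,r)$ be the approximation at $p$ given by Corollary \ref{cor:iter}, with amplitude $\omega$ and box $\CB$. For large $\lambda$ these boxes lie in a fixed compact subset of $\CN$.

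\emph{Step 1.} We derive an equation for $z$. From \eqref{eq},
\begin{equation}\label{z}
z_t+\partial_y\big(f'(u)z+A\big)-\Delta z=G^0+\dv G,
\end{equation}
where
\[
A=\Pi_\lambda(\chi f(u))-f'(u)z,\quad G^0=\Pi_\lambda\big((\chi_t+\Delta\chi)u+\chi_yf(u)\big),\quad G=-2\Pi_\lambda(u\nabla\chi).
\]
The induction hypothesis gives $|G^0|+|G|\le C\lambda^{-s}$. We claim that
\begin{equation}\label{A}
|A|\le Cr^{-3/2}\lambda^{-s-1}\quad\text{on }\CB .
\end{equation}
Fix $(t,x,y)\in\CB$ and write $U(\eta)=u(t,x,y-\eta)$ and $b=f'(U(0))$. Then
\[
A(t,x,y)=\int\psi_\lambda(\eta)\,\chi(t,x,y-\eta)\,\big(f(U(\eta))-bU(\eta)\big)\,d\eta .
\]
Let $T$ be the Taylor polynomial of $U$ at $0$ of order $\lfloor s\rfloor$. For $\eta$ in a fixed neighbourhood of zero we have $|U-T|\le C|\eta|^s$ and $|T-U(0)|\le C|\eta|$. Using \eqref{mod} we obtain there
\begin{align*}
\big|(f(U)-bU)-(f(T)-bT)\big|&\le C|U-T|\big(|U-U(0)|+|T-U(0)|\big)\\
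&\le Cr^{-3/2}|\eta|^s\big(|\eta|+\lambda^{-1}\big).
\end{align*}
The function $\eta\mapsto\chi(t,x,y-\eta)(f(T)-bT)$ is smooth on this neighbourhood, with uniform bounds. So it equals a polynomial with bounded coefficients, up to an error $O(|\eta|^{s+1})$. Since $\psi$ has vanishing moments and decays rapidly, \eqref{A} follows.

\emph{Step 2.} We rescale. Let $\Phi$ be the map associated with $(p;c,r,\omega)$, let $v$ and $g$ be as in \eqref{resc}, and put $Z=(z\circ\Phi)/z(p)$. Then $|Z|\le1=Z(0,0,0)$. By \eqref{scales}, the Fourier transform of $Z(t,x,\cdot)$ is supported in $\{1/(2C)\le|\zeta|\le2\}$. Bernstein's inequality gives $|\partial_y^jZ|\le2^j$ for all $j$. Equation \eqref{z} becomes
\[
Z_t+\partial_y\big(g'(v)Z\big)-\Delta Z=\frac1{z(p)}\Big(r^2G^0\circ\Phi+\dv(rG\circ\Phi)-\partial_y(\omega^{-1}A\circ\Phi)\Big).
\]
By \eqref{scales} and \eqref{A}, on $\CB$ we have
\[
M^{-1}\big(r^2|G^0|+r|G|+\omega^{-1}|A|\big)\le Cr^{1/2}\lambda^{\gamma}\le C\lambda^{\gamma-1/(2N+4)}\longrightarrow0 .
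\]
By \eqref{approx}, along a subsequence $g'(v)\to aP_\infty$ uniformly on $\CC_1\times[-1,1]$, for some $a>0$ and $P_\infty\in\CP_N$. By Lemmas \ref{lem:comp} and \ref{lem:hyp}(i), a subsequence of the functions $Z$ converges locally uniformly on $(-1,0]\times B_1\times(-1,1)$ to a solution $Z_\infty$ of \eqref{kol}, with $P_\infty$ in place of $P$. It satisfies $Z_\infty\le1=Z_\infty(0,0,0)$.

By Lemma \ref{lem:hyp}(ii), $Z_\infty(-\sigma,0,\cdot)=1$ on an interval for some $\sigma>0$. Along a further subsequence, $Z(-\sigma,0,\cdot)$ converges locally uniformly on $\R$. The Bernstein bounds show that the limit is real analytic, so it is identically $1$. But its Fourier transform vanishes near the origin. This contradiction completes the induction.

\emph{Step 3.} All derivatives $\partial_y^ku$ are now locally bounded in $\CN$, and
\[
(\partial_t-\Delta)\partial_y^ku=-\partial_y^{k+1}f(u).
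\]
Treat $y$ as a parameter. Interior estimates for the heat equation show that all the $\partial^k_yu$ are locally H\"older continuous in $(t,x)$. Repeated use of the Schauder estimates, for all $k$ at once, gives $u\in C^\infty(\CN)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Condition \eqref{lip} is clearly necessary. If it holds, Lemma \ref{lem:blow} gives $N$ and an $\eps_0/2$-approximation of degree $N$ at $p$. Keep this triple fixed and move the base point. By the semicontinuity of $\uu$ and $\lu$, the supremum over the box of the left-hand side of \eqref{approx} is upper semicontinuous in the base point. So the triple is an $\eps_0$-approximation at every point of an open neighbourhood of $p$, and Proposition \ref{pro:smooth} applies.
\end{proof}

\section{Unique continuation along characteristic hyperplanes}\label{sec:uc}

This section proves Theorem \ref{thm:uc}. We need two elementary lemmas. The first measures the frequency of a function with a bounded operator, so that the source term appears only through two scalar products.

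\begin{lem}\label{lem:freq}
Let $H\ge0$ be a self-adjoint operator on a real Hilbert space, $N>0$ and $S=e^{-H/N}$. Let $0<s_2<s_1$, and let $Q$ be a nowhere vanishing $H^1$ function on $[s_2,s_1]$ with $HQ\in L^2$. Suppose that
\[
sQ'=HQ-sF,\qquad|\langle F,Q\rangle|+|\langle F,SQ\rangle|\le\Gamma(s)\|Q\|^2,\qquad\int_{s_2}^{s_1}\Gamma\,ds\le\frac18 .
\]
Put $\nu=\langle SQ,Q\rangle/\|Q\|^2$.
\begin{itemize}
\item[(i)] If $\nu(s_1)\ge\frac12$, then $\|Q(s)\|^2\ge\frac16(s/s_1)^{3N}\|Q(s_1)\|^2$ on $[s_2,s_1]$.
\item[(ii)] If $\nu\le\frac12$ on $[s_2,s_1]$, then $\|Q(s_2)\|^2\le2(s_2/s_1)^N\|Q(s_1)\|^2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $n=\|Q\|^2$ and $m=\langle SQ,Q\rangle$, so that $0<m\le n$. Then
\[
n'=\tfrac2s\langle HQ,Q\rangle-2\langle F,Q\rangle,\qquad m'=\tfrac2s\langle HQ,SQ\rangle-2\langle F,SQ\rangle .
\]
Chebyshev's covariance inequality for the spectral measure of $Q$ gives $n\langle HQ,SQ\rangle\le m\langle HQ,Q\rangle$. Therefore $\nu'\le2\Gamma$.

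In case (i) it follows that $\nu\ge1/4$ on $[s_2,s_1]$. Since $HS\le N/e$, we get $m'/m\le3N/s+8\Gamma$. Integrating,
\[
n(s)\ge m(s)\ge e^{-1}(s/s_1)^{3N}m(s_1)\ge\tfrac16(s/s_1)^{3N}n(s_1).
\]
In case (ii) we use $H\ge N(1-S)$ to get $n'/n\ge N/s-2\Gamma$, and integrate.
\end{proof}

The second lemma is the averaging estimate. It bounds the negative part of the derivative of a one-sided Lipschitz function, weighted by the normalised square of that function.

\begin{lem}\label{lem:avg}
Let $\mu$ be a probability measure and $\|\cdot\|$ the norm of $L^2(\mu)$. Let $h>0$ and $nh\le\Lambda$. Let $w_0,\dots,w_n$ be measurable functions with $|w_j|\le K$ and $w_{j+1}-w_j\le Kh$. Then, for $0<\delta\le1/2$,
\[
\sum_{j=0}^{n-1}\frac{\int(Kh+w_j-w_{j+1})\,w_j^2\,d\mu}{\delta^2+\|w_j\|^2+\|w_{j+1}\|^2}\le C(K,\Lambda)\log\frac1\delta .
\]
\end{lem}

\begin{proof}
Let $w(y)$, $0\le y\le nh$, be the piecewise affine function with $w(jh)=w_j$. Then $w_y\le K$. For $a\in[0,K]$ set
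\[
L(y,a)=\log\big(\delta^2+\|(w(y)-a)_+\|^2\big).
\]
The oscillation of $L$ is at most $\log(1+K^2/\delta^2)$, and
\[
-(\partial_y+K\partial_a)L=\frac{2\int(K-w_y)(w-a)_+\,d\mu}{\delta^2+\|(w-a)_+\|^2}\ge\frac{2\int(K-w_y)(w-a)_+\,d\mu}{\delta^2+\|w\|^2}.
\]
Integration over $[0,nh]\times[0,K]$ gives
\[
\int_0^{nh}\frac{\int(K-w_y)\,w_+^2\,d\mu}{\delta^2+\|w\|^2}\,dy\le K(1+\Lambda)\log\Big(1+\frac{K^2}{\delta^2}\Big).
\]
The same argument for $-w(nh-y)$ gives this bound with $w_-$ in place of $w_+$. On $[jh,(j+1)h]$ the mean of $w^2$ is at least $w_j^2/4$, and $\|w\|^2\le\|w_j\|^2+\|w_{j+1}\|^2$. The claim follows.
\end{proof}

Fix $\Lambda>0$ and a bounded Lipschitz function $c:\R\to\R$. For $x\in\R^d$ let
\[
\mathcal Z(x)=\{y\in[-\Lambda,\Lambda]:\ (t_0,x,y)\text{ is flat with value }c(y)\}.
\]
We write $|\cdot|$ for outer Lebesgue measure on $\R$.

\begin{pro}\label{pro:short}
For $x_0\in\R^d$ and $\rho>0$, let $\mathcal E(x_0,\rho)$ be the set of $y\in\mathcal Z(x_0)$ such that
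\begin{equation}\label{miss}
c(y)\notin[\lu(t_0,x_1,y),\uu(t_0,x_1,y)]\quad\text{for some }x_1\in x_0+B_\rho .
\end{equation}
Then $|\mathcal E(x_0,\rho)|\le C\rho^2$, where $C$ does not depend on $x_0$ or $\rho$.
\end{pro}

\begin{proof}
The constants $C$ and $K$ below depend only on $f$, $\|u\|_\infty$, $t_0$, $c$ and $\Lambda$.

\emph{Step 1.} We replace \eqref{plane} by equations for averages over thin slabs. Let $0<h<1$. For $j\in\Z$ put
\[
c_j=c(jh),\qquad a_j=f'(c_j),\qquad Y_j(t)=jh+a_j(t-t_0).
\]
There is $s_0\in(0,t_0/2)$, independent of $h$, such that $\ell_j=Y_{j+1}-Y_j\in[h/2,2h]$ for $t_0-s_0\le t\le t_0$. For these $t$ define
\[
q_j=\frac1{\ell_j}\int_{Y_j}^{Y_{j+1}}(u-c_j)\,dy,\qquad\alpha_j=\lu(t,x,Y_j)-c_j,\qquad\beta_j=\uu(t,x,Y_{j+1})-c_j .
\]
Let $f_j(v)=f(c_j+v)-f(c_j)-a_jv$. Test \eqref{eq} with functions that increase to the indicator of $\{Y_j<y<Y_{j+1}\}$. This gives
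\begin{equation}\label{slab}
\ell_j(\partial_t-\Delta)q_j=(a_{j+1}-a_j)(\beta_j-q_j)+f_j(\alpha_j)-f_j(\beta_j).
\end{equation}
Since $u_y\le\kappa$ and $c$ is Lipschitz, there is $K\ge1$ such that
\[
|q_j|\le K,\qquad d_j:=Kh+q_j-q_{j+1}\ge0,\qquad \alpha_j,\beta_j,q_j\in[q_{j+1}-Kh,\ q_{j-1}+Kh].
\]
The last interval has length $d_{j-1}+d_j$. Also $|f_j'(v)|\le\Theta|v|$ and $|a_{j+1}-a_j|\le Ch$. Hence
\begin{equation}\label{source}
|(\partial_t-\Delta)q_j|\le\frac Ch(d_{j-1}+d_j)\big(h+|q_{j-1}|+|q_{j+1}|\big).
\end{equation}

Let $\mu$ be the probability measure on $\R^d\times\Z$ given by the product of the standard Gaussian measure and the weights $2^{-|i|}/3$. Define elements of $L^2(\mu)$ by
\[
Q_j(s)(\xi,i)=q_{j+i}\big(t_0-s,\ x_0+\sqrt{2s}\,\xi\big),\qquad0<s<s_0 .
\]
Define $F_j$ and $D_j$ in the same way from $(\partial_t-\Delta)q_j$ and $d_j$. Then $\|Q_j\|\le K$ and $\|Q_{j\pm1}\|^2\le2\|Q_j\|^2$. The chain rule gives
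\begin{equation}\label{OU}
sQ_j'=HQ_j-sF_j,\qquad H=\tfrac12(-\Delta_\xi+\xi\cdot\nabla_\xi).
\end{equation}
For fixed $h$, the functions $q_j$ and $(\partial_t-\Delta)q_j$ are bounded uniformly in $j$. Interior $L^2$ estimates for the heat equation therefore give the regularity required in Lemma \ref{lem:freq}, on compact subintervals of $(0,s_0)$.

\emph{Step 2.} We estimate the source term on average. Let $\sigma<\min(s_0,\rho^2)/2$ and set
\[
N=\frac{\rho^2}\sigma,\qquad S=e^{-H/N},\qquad\delta(s)^2=\Big(\frac s{4\sigma}\Big)^{3N}\quad(0<s\le2\sigma).
\]
Then $N>2$ and $\delta\le1/2$. For small $h$ define $s_h\in(0,\sigma)$ by $\delta(s_h)=h$, so that $s_h\to0$ as $h\to0$. Let
\[
\Gamma_j(s)=\frac{|\langle F_j,Q_j\rangle|+|\langle F_j,SQ_j\rangle|}{\delta(s)^2+\|Q_j\|^2}.
\]
We claim that
\begin{equation}\label{avg}
h\sum_{|j|h\le\Lambda+1}\Gamma_j(s)\le C\log\frac1{\delta(s)},\qquad s_h\le s\le2\sigma .
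\end{equation}
By \eqref{source}, the numerator of $h\Gamma_j$ is at most
\[
C\int(D_{j-1}+D_j)\big(h^2+Q_{j-1}^2+Q_j^2+Q_{j+1}^2+(SQ_j)^2\big)\,d\mu .
\]
The terms with $h^2$ contribute at most $C$ to \eqref{avg}, because $h\le\delta$ and the sum of the $D_j$ telescopes. Neighbouring norms $\|Q_j\|$ are comparable, so after a shift of the index it remains to prove that
\begin{equation}\label{avg2}
\sum_{|j|h\le\Lambda+2}\frac{\int D_j\,w_j^2\,d\mu}{\delta^2+\|Q_j\|^2}\le C\log\frac1\delta
\end{equation}
for $w_j=Q_{j+l}$ and for $w_j=SQ_{j+l}$, with $|l|\le2$.

For $w=Q$ this follows directly from Lemma \ref{lem:avg}. The Ornstein--Uhlenbeck operator $S$ preserves positivity and constants, and it is a contraction on $L^2(\mu)$. So in every case
\[
|w_j|\le K,\qquad w_{j+1}-w_j\le Kh,\qquad\|w_j\|\le C\|Q_j\| .
\]
Apply Lemma \ref{lem:avg} to $Q+w$ with constant $2K$, and note that
\[
2Kh+(Q_j+w_j)-(Q_{j+1}+w_{j+1})\ge D_j .
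\]
This gives \eqref{avg2} with $Q_j+w_j$ in place of $w_j$. Since $w_j^2\le2(Q_j+w_j)^2+2Q_j^2$, we obtain \eqref{avg2} and hence \eqref{avg}.

Now $\int_0^{2\sigma}\log(1/\delta)\,ds\le CN\sigma=C\rho^2$. By \eqref{avg} and Markov's inequality, the set
\[
\mathcal A(\sigma,h)=\Big\{y\in[-\Lambda,\Lambda]:\ \int_{s_h}^{2\sigma}\Gamma_{\lfloor y/h\rfloor}(s)\,ds>\frac1{16}\Big\}
\]
has measure at most $C\rho^2$, uniformly in $\sigma$ and $h$.

\emph{Step 3.} Let $y\in\mathcal E(x_0,\rho)$. We show that for every sufficiently small $\sigma$ we have $y\in\mathcal A(\sigma,h)$ for all sufficiently small $h$. The proposition then follows from two applications of Fatou's lemma, along sequences $h\to0$ and $\sigma\to0$.

Write $j=\lfloor y/h\rfloor$. By \eqref{miss} and semicontinuity, $u-c(y)$ has a constant sign and is bounded away from zero near $(t_0,x_1,y)$. So there are $\eta>0$ and a ball $B\subset x_0+B_\rho$ such that $|q_j(t_0-s,\cdot)|\ge\eta$ on $B$ whenever $s$ and $h$ are small. Hence, for $\sigma\le s\le2\sigma$,
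\begin{equation}\label{start}
\|Q_j(s)\|^2\ge\frac{\eta^2|B|}{3(4\pi s)^{d/2}}\,e^{-\rho^2/(4s)}\ge e^{-N/2}>\delta(s)^2,
\end{equation}
provided that $\sigma$ and $h$ are small. Here $|B|$ is the volume of $B$, and we used $\rho^2/(4s)\le N/4$. Fix any such $\sigma$ that also satisfies $2K^22^{-N}<e^{-N/2}$.

Suppose that $y\notin\mathcal A(\sigma,h)$. Then Lemma \ref{lem:freq} applies, with $\Gamma=2\Gamma_j$, on each subinterval of $[s_h,2\sigma]$ on which $\|Q_j\|\ge\delta$. The conclusion of part (ii) on $[\sigma,2\sigma]$ would contradict \eqref{start}. So $\nu(s_1)>1/2$ for some $s_1\in[\sigma,2\sigma]$. Let $[s_2,s_1]$ be the largest subinterval of $[s_h,s_1]$ with right endpoint $s_1$ on which $\|Q_j\|\ge\delta$. By part (i), on this interval
\[
\|Q_j(s)\|^2\ge\tfrac16e^{-N/2}\Big(\frac s{2\sigma}\Big)^{3N}=\tfrac16e^{-N/2}8^N\delta(s)^2\ge2\delta(s)^2 .
\]
By continuity $s_2=s_h$. We have shown that
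\begin{equation}\label{low}
y\notin\mathcal A(\sigma,h)\quad\Longrightarrow\quad\|Q_j(s)\|\ge\delta(s)\ \text{ for all }s\in[s_h,\sigma].
\end{equation}

As $h\to0$, each interval $[Y_{j+i},Y_{j+i+1}]$ at time $t_0-s$ shrinks to the point $y-sf'(c(y))$, and $c_{j+i}\to c(y)$. The reverse Fatou lemma gives
\[
\limsup_{h\to0}\|Q_j(s)\|^2\le\int\big|u\big(t_0-s,\ x_0+\sqrt{2s}\,\xi,\ y-sf'(c(y))\big)-c(y)\big|^2d\mu,
\]
where the integrand is the larger of the values given by $\lu$ and $\uu$. The right-hand side is $O(s^n)$ for every $n$. To see this, use \eqref{flat} with $r=s^{1/4}$ on $\{\sqrt{2s}\,|\xi|\le s^{1/4}\}$, and the Gaussian tail bound on the complement. So there is $s\in(0,\sigma)$ with $\|Q_j(s)\|<\delta(s)$ for all small $h$. By \eqref{low}, $y\in\mathcal A(\sigma,h)$ for all small $h$.
\end{proof}

The smoothness criterion allows us to repeat this short step.

\begin{proof}[Proof of Theorem \ref{thm:uc}]
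Keep $c$ and $\Lambda$ fixed. Let $x,x'\in\R^d$ be distinct and $\rho=2|x-x'|$. Take $y\in\mathcal Z(x)\setminus\mathcal E(x,\rho)$ at which $u(t_0,x',\cdot)$ is differentiable. Then $\lu(t_0,\cdot,y)\le c(y)\le\uu(t_0,\cdot,y)$ near $x'$, and $u(t_0,x',y)=c(y)$. If $(t_0,x',y)$ were of finite type, it would be regular by Theorem \ref{thm:crit}. Then $u(t_0,\cdot,y)=c(y)$ near $x'$, and Remark \ref{rem:flat} would show that the point is flat. This contradiction proves that $y\in\mathcal Z(x')$. By Proposition \ref{pro:short},
\[
|\mathcal Z(x)\setminus\mathcal Z(x')|\le C|x-x'|^2\qquad\text{for all }x,x'\in\R^d .
\]
Divide the segment from $x_0$ to $x$ into $n$ equal parts. We obtain $|\mathcal Z(x_0)\setminus\mathcal Z(x)|\le C|x-x_0|^2/n$ for every $n$, so this set is null.

It follows that, for a.e.\ $y\in\mathcal Z(x_0)$, we have $u(t_0,x,y)=c(y)$ for all $x$ in a countable dense set. By semicontinuity, $\lu(t_0,\cdot,y)\le c(y)\le\uu(t_0,\cdot,y)$ on $\R^d$ for these $y$. By Fubini's theorem, $\lu(t_0,\cdot,y)=\uu(t_0,\cdot,y)$ almost everywhere for a.e.\ $y$. Hence almost every $y\in\mathcal Z(x_0)$ belongs to $E_{t_0}$.

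Finally, $u(t_0,x_0,\cdot)$ has bounded variation on $[-\Lambda,\Lambda]$. So it agrees there with a bounded Lipschitz function $c$, outside a set of arbitrarily small measure. Since $\Lambda$ is arbitrary, the theorem follows.
\end{proof}

\section{Lipschitz solutions and integrable solutions}\label{sec:appl}

In two important cases the exceptional set can be made explicit. First let $u$ be a vanishing viscosity solution whose initial datum $u_0$ is bounded and Lipschitz, with $|\partial_yu_0|\le L_0$. By \eqref{ric} and the maximum principle,
\begin{equation}\label{short}
|u_y|\le\frac{L_0}{1-\Theta L_0t}\qquad\text{for }t<\frac1{\Theta L_0}.
\end{equation}
The next theorem applies for as long as $u_y$ stays bounded.

\begin{thm}\label{thm:lip}
Let $u$ be a solution with $|u_y|\le L$ for $0<t<T$. Suppose that $u(t)\to u_0$ in distributions as $t\downarrow0$, with $u_0$ continuous. If $p=(t_0,x_0,y_0)\in\Sigma$, $t_0<T$ and $c=u(p)$, then
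\[
u\big(t,x,y_0+f'(c)(t-t_0)\big)=c=u_0\big(x,y_0-f'(c)t_0\big)\qquad\text{for all }0<t\le t_0,\ x\in\R^d .
\]
In particular, if none of the functions $u_0(\cdot,y)$ is constant, then $u\in C^\infty((0,T)\times\R^{d+1})$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:crit}, $p$ is flat. Let $q(t,x)=u(t,x,y_0+f'(c)(t-t_0))-c$. Apply \eqref{slab} to a slab with parallel sides, one of which is this hyperplane, and let its width tend to zero. This gives
\begin{equation}\label{pot}
|q_t-\Delta q|\le2\Theta L|q| .
\end{equation}
Let $Q(s)(\xi)=q(t_0-s,x_0+\sqrt{2s}\,\xi)$, regarded as an element of the Gaussian $L^2$ space. As in \eqref{OU}, it satisfies the equation in Lemma \ref{lem:freq}, and we may take $\Gamma=4\Theta L$ for every $N$.

Let $s_1<\min\{t_0,1/(32\Theta L)\}$ and suppose that $Q(s_1)\neq0$. Since $S$ tends strongly to the identity as $N\to\infty$, we can choose $N$ with $\nu(s_1)\ge1/2$. Lemma \ref{lem:freq}(i) and continuity show that $\|Q(s)\|^2$ is bounded below by a positive multiple of $s^{3N}$ on $(0,s_1]$. But flatness gives $\|Q(s)\|=O(s^n)$ for every $n$. Hence $q=0$ for $0\le t_0-t<\min\{t_0,1/(32\Theta L)\}$.

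The points of the hyperplane at these times are again flat, so finitely many repetitions give $q=0$ for $0<t\le t_0$. Since $u$ is uniformly Lipschitz in $y$, letting $t\downarrow0$ gives the statement about $u_0$.
\end{proof}

Next let $u$ be the entropy solution with initial datum $u_0\in L^1\cap L^\infty(\R^{d+1})$. It belongs to $C([0,\infty);L^1)$, and it is non-negative if $u_0$ is \cite{EVZ94,CP}.

\begin{cor}\label{cor:L1}
Let $u$ be the entropy solution with initial datum $u_0\in L^1\cap L^\infty(\R^{d+1})$.
\begin{itemize}
\item[(i)] We have $u=0$ almost everywhere on $\Sigma$.
\item[(ii)] Suppose that $u_0\ge0$ and $\int u_0(x,y)\,dx>0$ for a.e.\ $y$. Then $\Sigma$ meets every line $\{(t,x)\}\times\R$ in a closed null set. In particular, $u$ is $C^\infty$ on an open set of full measure.
\end{itemize}
\end{cor}

\begin{proof}
Since $u(t)$ is integrable, $u(t,\cdot,y)=0$ a.e.\ for almost every $y\in E_t$. So (i) follows from Theorem \ref{thm:main} and Fubini's theorem.

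For (ii) we may assume that $f'(0)=0$, after replacing $y$ by $y-f'(0)t$. Then $f$ is increasing on $[0,\infty)$, and \eqref{ole} gives $f(u)_y\le\Theta u/(\theta t)$. Let $m(t,y)=\int u(t,x,y)\,dx$. Integrating \eqref{eq} in $x$ we obtain $\partial_t(t^{\Theta/\theta}m)\ge0$. So for each $t'\in(0,t)$ the function $m(t',\cdot)$ vanishes a.e.\ on $E_t$. Letting $t'\downarrow0$ shows that $m(0,\cdot)$ vanishes a.e.\ on $E_t$. Hence $E_t$ is null, and Theorem \ref{thm:main} gives (ii).
\end{proof}

The exceptional sets in Theorems \ref{thm:main} and \ref{thm:lip} and in Corollary \ref{cor:L1}(i) are needed, even for data that are both Lipschitz and integrable.

\begin{rem}
Let $f(u)=u^2/2$, and let $\mathcal K\subset[0,1]$ be a Cantor set of positive measure containing $0$ and $1$. Let $b(y)=\operatorname{dist}(y,\mathcal K)$ on $[0,1]$ and $b=0$ elsewhere. Take $u_0(x,y)=\phi(x)b(y)$ with $\phi(x)=e^{-|x|^2}$. By \eqref{short}, $|u_y|\le2$ for $t\le1/2$. The derivation of \eqref{pot}, with $c=0$, applies to every hyperplane $y=\mathrm{const}$. Since $u\ge0$, the comparison principle gives
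\[
e^{-4t}\,b(y)\,e^{t\Delta}\phi(x)\le u(t,x,y)\le e^{4t}\,b(y)\,e^{t\Delta}\phi(x),\qquad t\le1/2 .
\]
So $u(t,x,\cdot)$ is not differentiable at the endpoints of the gaps of $\mathcal K$, and these are dense in $\mathcal K$. Therefore $\Sigma$ contains $(0,1/2)\times\R^d\times\mathcal K$, which has positive measure.
\end{rem}

\section{Concluding remarks}\label{sec:concl}

Theorem \ref{thm:crit} shows that there are only two ways for a point to be singular. Either the solution is constant to infinite order along a characteristic hyperplane, or its difference quotients in $y$ are unbounded at that very point. Away from the sets $E_t$, both alternatives occur only on null sets. We have not estimated the Hausdorff dimension of these null sets, nor described how they move. A bound on the dimension by our method would need control of the degree $N$ in Lemma \ref{lem:blow}, since that degree determines the shape of the boxes.

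We have related the sets $E_t$ to the initial datum for Lipschitz solutions and for non-negative integrable solutions. To do so in general one needs a backward uniqueness theorem on almost every characteristic hyperplane, which we have not proved. Finally, convexity of the flux is essential to our argument, because Lemmas \ref{lem:comp} and \ref{lem:avg} both rest on a one-sided bound. We do not know whether Theorem \ref{thm:main} holds for fluxes with inflection points.

\appendix

\section{Proof of Lemma \ref{lem:comp}}

For $\varphi\in C_c^\infty(I)$, the functions $\int w_k\varphi\,dy$ are uniformly bounded. They solve heat equations whose right-hand sides are a uniformly bounded function plus the divergence of a uniformly bounded field. By the interior H\"older estimate \cite[Ch.~III]{LSU}, they are equicontinuous on compact subsets of $D$, up to $t=0$.

By the Arzel\`a--Ascoli theorem, a diagonal argument and density, there are a subsequence and a weakly-$*$ continuous $w$ such that $\int w_k\varphi\,dy\to\int w\varphi\,dy$ locally uniformly on $D$ for every $\varphi\in L^1(I)$. The convergence is uniform for $\varphi$ in a compact subset of $L^1(I)$. We may assume $K\ge0$. For small $\eta>0$ the one-sided bound gives
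\[
\frac1\eta\int_y^{y+\eta}w_k(t,x,y')\,dy'-K\eta\le w_k(t,x,y)\le\frac1\eta\int_{y-\eta}^yw_k(t,x,y')\,dy'+K\eta .
\]
Let $k\to\infty$ and then $\eta\to0$. This yields convergence at every Lebesgue point of $w(t,x,\cdot)$.

If $w$ agrees a.e.\ with a continuous function, then their $y$-averages agree for every $(t,x)\in D$, by weak-$*$ continuity. In that case the same inequalities give locally uniform convergence. \qed

\section{Proof of Lemma \ref{lem:hyp}}

Let $X$ be a Brownian motion in $\R^d$ with generator $\Delta$ and $X_0=0$. Extend $w(0,\cdot,\cdot)$ by zero, and for $t>0$ define
\[
w(t,x,y)=\mathbb E\Big[w\Big(0,\ x+X_t,\ y-a\int_0^tP(t-s,x+X_s)\,ds\Big)\Big].
\]
This is a bounded solution of \eqref{kol} for $t>0$, and it attains the datum $w(0,\cdot,\cdot)$ in distributions. So the extended function solves \eqref{kol} in $(-1,1)\times B_1\times(-1,1)$.

The iterated brackets of $\partial_{x_1},\dots,\partial_{x_d}$ with $\partial_t+aP\partial_y$ include $a(\partial_x^\alpha P)\partial_y$ for all $\alpha\neq0$. Since $P(t,\cdot)$ is a non-constant polynomial for each $t$, these fields and their brackets span the tangent space at every point. By H\"ormander's theorem \cite{H}, every distributional solution is then smooth. This proves (i).

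Part (ii) is an instance of Bony's maximum principle \cite{B69}, and we give the probabilistic argument of \cite{SV}. Choose $\sigma\le1/2$ with $a\sigma\|P\|_1\le1/2$. For a continuous path $\xi:[0,\sigma]\to\R^d$ put
\[
y_\xi(s)=-a\int_0^sP(-s',\xi(s'))\,ds' .
\]
By It\^o's formula, the process $w(-s,X_s,y_X(s))$, $s\le\sigma$, stopped when $X$ leaves $B_{1/2}$, is a martingale. It never exceeds its initial value, so it is constant. Wiener measure has full support and $w$ is continuous. Therefore
\[
w(-\sigma,0,y_\xi(\sigma))=w(0,0,0)
\]
for every continuous path $\xi$ in $B_{1/2}$ with $\xi(0)=\xi(\sigma)=0$.

These paths form a convex set, so the values $y_\xi(\sigma)$ form an interval. Suppose that it were a single point. Approximating paths that equal $x\in B_{1/2}$ on a subinterval and $0$ elsewhere, we would get $P(-s,x)=P(-s,0)$ for all $s\in[0,\sigma]$ and $x\in B_{1/2}$. This is impossible for $P\in\CP_N$, and (ii) follows. \qed

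\end{document}
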